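\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{dfn}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[NLS with an isolated singularity for $1<p<3$]{Well posedness of the three dimensional\\ nonlinear Schr\"odinger equation with an isolated singularity for all powers $1<p<3$}
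\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of the nonlinear Schr\"odinger (NLS) equation in $\RE^3$, with nonlinearity $\pm|\psi|^{p-1}\psi$, which behave like $q(t)/|x|$ at the origin. Their dynamics was known for $p<3/2$ in the domain of a point interaction, and for $p<2$ in weaker spaces. We prove local existence, unconditional uniqueness and continuous dependence of strong solutions for all $1<p<3$. The operator domain is replaced by a nonlinear domain, defined by a renormalized boundary condition. The range is optimal, since for $p\ge3$ such a singularity cannot occur. We also prove well posedness in the energy space for $p<5/2$ and global existence for $p<7/3$. For $7/3<p<5/2$ there is blow-up even when the nonlinearity is defocusing.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
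\begin{equation}\label{nls}
i\partial_t\psi=-\Delta\psi+F(\psi),\qquad F(\psi)=\mu|\psi|^{p-1}\psi,\quad \mu=\pm1,
\end{equation}
posed in $\RE^3\setminus\{0\}$, for solutions with the singularity of the Green function: $|x|\psi(t,x)\to q(t)$ as $x\to0$. The number $q$ is called the charge. For the stationary equation it is classical that singularities of this type exist precisely when $1<p<3$ (see \cite{Lions,Veron}, and \cite{BNS} for a recent account). It is natural to ask whether they can be propagated in time in the same range.

The time dependent problem was formulated by Cacciapuoti, Finco and Noja \cite{CFN}. They replaced $-\Delta$ by the point interaction $\HH_\alpha$, $\alpha\in\RE$, which imposes the boundary condition
\begin{equation}\label{bc}
\psi(x)=\frac q{|x|}+\beta q+o(1),\qquad\beta=4\pi\alpha .
\end{equation}
They proved well posedness of strong solutions in $D(\HH_\alpha)$ for every $p$ in dimension two, and for $p<3/2$ in dimension three. The two dimensional theory was later extended to the energy space \cite{FGI,FG}. In dimension three, Georgiev and Rastrelli \cite{GR} obtained local well posedness in $L^2$ for $p<2$, and in the perturbed Sobolev space of order $s$ for $p+s<2$. Fukaya, Osada and Rastrelli \cite{FOR} observed that the method of \cite{OSY} gives well posedness in the energy space for $p<2$. We know of no dynamical result for $p\ge2$.

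Both thresholds are real obstructions to the equation $i\partial_t\psi=\HH_\alpha\psi+F(\psi)$. If $q\neq0$, then $F(\psi)\notin L^2$ for $p\ge3/2$, and $\psi\notin L^{p+1}$ for $p\ge2$. Moreover, Boni, Noja and Scandone \cite{BNS} showed that for $2\le p<3$ the difference $\psi-q/|x|$ is unbounded already for stationary solutions, so that \eqref{bc} cannot be imposed.

We show that a boundary condition is nevertheless available. The equation forces a finite number of divergent terms, all determined by $q$. After these terms comes a constant, and we require it to be $\beta q$. For $p<2$ this is \eqref{bc}. For $2\le p<5/2$ it reads
\begin{equation}\label{bc2}
\psi(x)=\frac q{|x|}+F(q)\times\left\{\begin{array}{ll}\log|x|-1&(p=2)\\[3pt] \dfrac{|x|^{2-p}}{(3-p)(2-p)}&(p>2)\end{array}\right\}+\beta q+o(1),
\end{equation}
and the number of terms tends to infinity as $p\to3$. The first correction is the one found in \cite{BNS}. Conditions of this kind are known for linear operators with singular potentials \cite{BG}. The resulting nonlinear domain $\MM$ coincides with $D(\HH_\alpha)$ when $p<3/2$.

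Our main result, Theorem \ref{local}, is local well posedness of strong solutions in $\MM$ for every $1<p<3$, every $\alpha$ and both signs. No symmetry or smallness is assumed. Proposition \ref{char} shows that the structure of $\MM$ is dictated by the equation, and Proposition \ref{nogo} shows that the range of $p$ cannot be enlarged. As in \cite{CFN} we follow Kato \cite{Kato}: we bound the time derivative and contract in a weaker norm. The new difficulty is that the linearized equation has a potential of size $|x|^{1-p}$ acting on functions of size $|x|^{-1}$. We overcome it by subtracting an approximate stationary solution. The rest is controlled by the smoothing estimates of Section \ref{s:prel}, in which weights at the origin are traded for regularity in time. The gain of a quarter of a time derivative for the charge is familiar from the NLS equation on the half-line \cite{Holmer}.

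In Section \ref{s:global} we construct a conserved renormalized energy for all $p<3$. We prove well posedness in the energy space for $p<5/2$ (Theorem \ref{weak}) and global existence for $p<7/3$ (Theorem \ref{global}). The last exponent is sharp. In fact, for $7/3<p<5/2$ there is blow-up \emph{also in the defocusing case} (Theorem \ref{blow}), because the finite part of $\int|\psi|^{p+1}$ can be negative. We do not decide whether all defocusing solutions are global when $5/2\le p<3$, or when $p=7/3$ and $\alpha<0$.

\section{Preliminaries}\label{s:prel}

We write $r=|x|$ and $B=\{r<1\}$. The norm and the inner product of $L^2=L^2(\RE^3)$ are $\|\cdot\|$ and $\lan\cdot,\cdot\ran$, antilinear in the first entry, and $(\cdot,\cdot)=\Re\lan\cdot,\cdot\ran$. Derivatives of maps on $\CO$, such as $F'$, are taken in the real sense. Unless otherwise stated, \emph{the Laplacian is computed in $\RE^3\setminus\{0\}$}, and we set
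\[
A(\psi)=-\Delta\psi+F(\psi).
\]
Except in Proposition \ref{nogo}, $1<p<3$ is fixed and
\[
\ve=3-p,\qquad b=\frac{p-1}4\in\Big(0,\frac12\Big),\qquad\sigma=\frac b2,\qquad\theta=\frac12-b=\frac\ve4 .
\]
The letter $\eta$ stands for small positive exponents depending on $p$. Constants $C$ may depend on $p$ and $\alpha$, and constants $C_M$ also on $M$.

\subsection{Point interactions}
Fix a smooth function $0\le\chi(r)\le1$, equal to $1$ for $r\le1/2$ and supported in $r<1$. Let $G=\chi/r$ and $H^2_0=\{\phi\in H^2(\RE^3):\phi(0)=0\}$. The space $C_0^\infty(\RE^3\setminus\{0\})$ is dense in $H^2_0$ and in $H^1$, and
\begin{equation}\label{morrey}
|\phi(x)|\le C\min\{1,r^{1/2}\}\|\phi\|_{H^2},\qquad\phi\in H^2_0 .
\end{equation}
We recall some facts from \cite[Ch.~I.1]{AGHH}. The operator $\HH_\alpha$ acts as $-\Delta$ on the functions $q(G+\beta\chi)+\phi$, with $q\in\CO$ and $\phi\in H^2_0$, and it is self-adjoint. (Our charge is that of \cite{CFN} divided by $4\pi$.) Whatever the value of $\alpha$, our reference operator is $\HH=\HH_0$. Its domain is
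\[
\DD=\{u=qG+\phi:\ q\in\CO,\ \phi\in H^2_0\},\qquad\|u\|_\DD=|q|+\|\phi\|_{H^2},
\]
and this norm is equivalent to the graph norm. On radial functions, $u\mapsto ru$ transforms $\HH$ into the Neumann Laplacian on $(0,\infty)$. On their orthogonal complement $\HH$ is the free Laplacian. For $z=k^2$ with $\Im k>0$,
\begin{equation}\label{krein}
(\HH-z)^{-1}f=f_z+\frac ik f_z(0)\frac{e^{ikr}}r,\qquad f_z(x)=\int\frac{e^{ik|x-y|}}{4\pi|x-y|}f(y)\,dy .
\end{equation}

\subsection{The singular profile and the nonlinear domain}
A function $q(1+Z(r))/r$ with $Z$ real and small solves $A(\psi)=0$ if
\[
Z''=m\,r^{\ve-2}(1+Z)^p,\qquad m=\mu|q|^{p-1}.
\]
Consider formal sums $\sum_\gamma r^\gamma P_\gamma(m,\log r)$, where the $P_\gamma$ are real polynomials and $\gamma$ runs over the positive numbers $j\ve+l$ with $j,l\in\{0,1,2,\dots\}$. Let $\partial^{-1}$ send $r^{\gamma-1}P(\log r)$ to its primitive of the form $r^\gamma\tilde P(\log r)$, with $\tilde P(0)=0$ when $\gamma=0$. Expand the power by the binomial series in the equation
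\begin{equation}\label{formal}
Z=\beta r+\partial^{-2}\big(m\,r^{\ve-2}(1+Z)^p\big).
\end{equation}
The coefficient of $r^\gamma$ on the right involves only the terms of $Z$ with exponent at most $\gamma-\ve$. Hence \eqref{formal} has a unique formal solution. From now on $Z(m,r)$ denotes the \emph{finite} sum of its terms with $\gamma\le3/2$, and
\[
S(q)=qG\,\big(1+Z(\mu|q|^{p-1},r)\big),\qquad R(q)=S(q)-qG,\qquad\E(q)=A(S(q)).
\]
Since $Z$ is a polynomial in $m$, we can write
\[
R(q)=c(q)\cdot\rho=\sum_{j=0}^Jc_j(q)\rho_j,\qquad c_j(q)=|q|^{j(p-1)}q,\qquad\rho_j=\frac{g_j(r)}r .
\]
The $g_j$ are real, smooth for $r>0$ and supported in $r<1$. They satisfy
\begin{equation}\label{symbol}
|g_j^{(l)}(r)|\le C_\vartheta\, r^{\vartheta-l},\qquad l=0,1,2,\quad\vartheta<\min\{1,\ve\}.
\end{equation}
In particular $\vartheta=\theta$ is allowed. By density and \eqref{morrey},
\begin{equation}\label{green}
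\lan f,\Delta\phi\ran=\lan\Delta f,\phi\ran,\qquad f\in\operatorname{span}\{G,\rho_0,\dots,\rho_J\},\quad\phi\in H^2_0 .
\end{equation}

\begin{prop}\label{error}
$\E(q)$ is supported in $B$ and is $C^1$ in $q$. For $|q|\le M$ one has $|\E(q)|+|\E'(q)|\le C_Mr^{\eta-3/2}$.
\end{prop}
\begin{proof}
Only small $r$ matters. There $|Z|\le1/2$ and $\E(q)=(q/r)\,e(m,r)$, with $e=-Z''+mr^{\ve-2}(1+Z)^p$. Expand $(1+Z)^p$ by Taylor's formula to a high order. By \eqref{formal}, all the terms of $e$ with exponent at most $-1/2$ cancel, identically in $m$. The exponents form a discrete set, so $|e|+|\partial_me|\le C_Mr^{\eta-1/2}$. Finally, $q\mapsto q\,e(\mu|q|^{p-1},r)$ is $C^1$, with derivative bounded by $|e|+(p-1)|m\,\partial_me|$.
\end{proof}

\begin{dfn}
The nonlinear domain is
\[
\MM=\{\psi=S(q)+\phi:\ q\in\CO,\ \phi\in H^2_0\}.
\]
We associate with $\psi$ the element $u=\psi-R(q)=qG+\phi$ of $\DD$. We give $\MM$ the metric $\|u_1-u_2\|_\DD$, and we write $\|\psi\|_\MM=\|u\|_\DD$.
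\end{dfn}

The set $\MM$ does not depend on $\chi$. For $p<3/2$ we have $Z=\beta r$, so $\MM=D(\HH_\alpha)$. For $p<5/2$, the condition $\psi-S(q)\to0$ is \eqref{bc} or \eqref{bc2}. If $\psi\in\MM$, then $|F(\psi)-F(S(q))|\le C(1+r^{1-p})|\phi|$. This function is in $L^2$ by \eqref{morrey}, because $p<3$. Hence $A(\psi)\in L^2$. The next proposition is a converse.

\begin{prop}\label{char}
Let $\psi\in H^2(\{r>\delta\})$ for every $\delta>0$. Assume that $r\psi\to q$ as $x\to0$ and that $A(\psi)\in L^2$. Then $\psi-S(q)$ has a finite limit at the origin, and $\psi\in\MM$ if and only if this limit is zero.
\end{prop}
\begin{proof}
In $B\setminus\{0\}$ the function $\phi=\psi-S(q)$ solves $-\Delta\phi=f+f_1$, with $f\in L^2$ and $|f_1|\le Cr^{\ve-2}|\phi|$. Since $\phi=o(1/r)$ and $f_1\in L^1$, the equation holds across the origin as distributions. So near the origin $\phi$ is the Newtonian potential of $1_Bf_1$ plus a $C^{1/2}$ function.

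A bound $\phi=O(r^\gamma)$ with $\gamma\ge-1$ therefore improves to $\phi=O(r^{\gamma+\ve})$ if $\gamma+\ve<0$. If $\gamma+\ve>0$ it improves to $\phi=\mathrm{const}+O(r^{\min\{\gamma+\ve,1/2\}})$. The case $\gamma+\ve=0$ is avoided by decreasing $\ve$ slightly. After finitely many steps we see that $\phi$ has a limit. If the limit is zero, the iteration continues until $\phi=O(r^{1/2})$. Then $f_1\in L^2$, and $\phi\in H^2_0$. The converse is clear.
\end{proof}

\subsection{Evolution operators and space-time estimates}
Let $I=(0,T)$ with $T\le1$. All constants below are independent of $T$. We set
\[
U(t)=e^{-it\HH},\qquad\Gamma f(t)=\int_0^tU(t-t')f(t')\,dt' .
\]
For $|\gamma|<1/2$ we define
\[
[h]_\gamma=\|1_Ih\|_{H^\gamma(\RE)},\qquad\|f\|_{\gamma,B}^2=\int_B[f(\cdot,x)]_\gamma^2\,dx .
\]
We use three standard facts about this range of exponents.
\begin{itemize}
\item[(T1)] Characteristic functions of intervals are uniformly bounded multipliers of $H^\gamma(\RE)$, and $[h]_\gamma\le C\|h\|_{\dot H^\gamma(\RE)}$. Moreover $C_0^\infty(I)$ is dense for the norm $[\cdot]_\gamma$.
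\item[(T2)] $[h]_\gamma\le CT^{\gamma'-\gamma}[h]_{\gamma'}$ if $\gamma\le\gamma'<1/2$.
\item[(T3)] $[fh]_\gamma\le C\|f\|_{C^\nu(\bar I)}[h]_\gamma$ if $|\gamma|<\nu\le1$.
\end{itemize}
We also use the smoothing estimate of Kato and Yajima \cite{KY}, in the range given by Sugimoto \cite{Su}:
\begin{equation}\label{KY}
\big\|r^{-s}|\nabla|^{1-s}e^{it\Delta}w_0\big\|_{L^2(\RE\times\RE^3)}\le C_s\|w_0\|,\qquad \tfrac12<s<\tfrac32 .
\end{equation}

\begin{prop}\label{hom}
For $w_0\in L^2$ one can write $U(t)w_0=h(t)G+\varphi(t)$ in such a way that
\[
[h]_{1/4}+\|r^{-s}\varphi\|_{(1-s)/2,B}\le C_s\|w_0\|,\qquad \tfrac12<s<\tfrac32 .
\]
\end{prop}
\begin{proof}
If $w_0$ is orthogonal to the radial functions, take $h=0$ and use \eqref{KY} and (T1). If $w_0$ is radial, then
\[
rU(t)w_0=\int_0^\infty e^{-itk^2}\cos(kr)\,\omega(k)\,dk,\qquad\|\omega\|_{L^2(0,\infty)}=C\|w_0\|.
\]
By Plancherel's theorem, the squared $\dot H^\gamma(\RE)$ norm of $\int_0^\infty e^{-itk^2}\omega\,dk$ equals $C\int_0^\infty k^{4\gamma-1}|\omega|^2dk$. Taking this function as $h$ gives the first bound. We then have
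\[
\varphi=\frac1r\int_0^\infty e^{-itk^2}(\cos kr-1)\,\omega(k)\,dk+\frac{1-\chi}r\,h .
\]
The last term vanishes near the origin and is controlled by $[h]_{1/4}$. For the first term we use $\int_0^\infty r^{-2s}(\cos kr-1)^2dr=Ck^{2s-1}$, together with $4\gamma-1=1-2s$ for $\gamma=(1-s)/2$.
\end{proof}

Let $\X$ be the Hilbert space of functions $v=h(t)G+\varphi(t,x)$ with finite norm
\[
\|v\|_\X^2=[h]_{1/4}^2+\|\varphi\|_{L^2(I;L^2)}^2+\|r^{-1-b}\varphi\|_{-\sigma,B}^2 .
\]
The decomposition is unique, because $r^{-1-b}G\notin L^2(B)$. Sources are measured by
\[
\|f\|_\NN=\|f\|_{L^1(I;L^2(\RE^3\setminus B))}+\|r^bf\|_{-\sigma,B}.
\]
We need to solve $i\partial_tw=\HH(w-a\cdot\rho)+f$ for a given vector $a(t)=(a_0,\dots,a_J)$. For $a\in H^1(I)$, an integration by parts gives
\begin{equation}\label{parts}
i\HH\Gamma(a\cdot\rho)=a\cdot\rho-U(a(0)\cdot\rho)-\Gamma(\dot a\cdot\rho).
\end{equation}

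\begin{prop}\label{lin}
Let $w_0\in L^2$, $f\in L^2(I;L^2)$ and $[a]_\sigma<\infty$. Then
\[
w=Uw_0-i\Gamma f+i\HH\Gamma(a\cdot\rho)
\]
belongs to $C(\bar I;L^2)$, and
\[
\|w\|_{C(\bar I;L^2)}+\|w-a\cdot\rho\|_\X\le C\big(\|w_0\|+\|f\|_\NN+[a]_\sigma\big).
\]
\end{prop}
\begin{proof}
By density we may take $f$ and $a$ smooth and compactly supported in time in $I$. By linearity we may treat the data one at a time. Write $v=w-a\cdot\rho=hG+\varphi$. The $L^2(I;L^2)$ norm of $\varphi$ is controlled by $w$, $h$ and $a$, so we do not mention it again.

The term $Uw_0$ is covered by Proposition \ref{hom} with $s=1+b$. The part of $f$ supported outside $B$ then follows from Minkowski's inequality and (T1).

For the other two terms we use the transform
\[
\tilde h(z)=\int_0^\infty e^{izt}h(t)\,dt,\qquad z=\tau+i=k^2,\quad \tau\in\RE,\quad\Im k>0 .
\]
Note that $|k|\ge1$. By (T1) and (T3), $[h]_\gamma\le C\||k|^{2\gamma}\tilde h\|_{L^2_\tau}$, and the reverse bound holds if $h$ is supported in $\bar I$. Thus the exponents $\gamma=1/4$ and $\gamma=\pm\sigma$ correspond to the weights $|k|^{1/2}$ and $|k|^{\pm b}$.

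\emph{The source $f$ supported in $B$.} Proposition \ref{hom} with $s=1-b>b$, together with $r^{-b}G\in L^2$, gives $\|r^{-b}U\zeta\|_{\sigma,B}\le C\|\zeta\|$. By duality and (T1), $\|\Gamma f(t)\|\le C\|r^bf\|_{-\sigma,B}$.

Next, $\tilde v=-(\HH-z)^{-1}\tilde f$. Since $b<1/2$, the function $y\mapsto|x-y|^{-1}|y|^{-b}$ is bounded in $L^2(B)$ uniformly in $x$. Also $|e^{ikr}-\chi|\le C|k|r$. Hence \eqref{krein} yields
\[
|k||\tilde h|+\sup_B|\tilde\varphi|\le C\|r^b\tilde f\| .
\]
As $|k|^{-1/2}\le|k|^{-b}$ and $r^{-1-b}\in L^2(B)$, the required bound follows.

\emph{The term $a\rho$}, where $\rho=g/r$ is one of the $\rho_j$. Extend $g$ to an even function on $\RE$. For $\Im k\ge0$, $k\neq0$, and for $\mathcal J=(-\infty,r)$ or $\mathcal J=(r,\infty)$, we claim that
\begin{equation}\label{osc}
\Big|\int_{\mathcal J}e^{ik|r-r'|}g'(r')\,dr'\Big|\le C|k|^{-\theta}.
\end{equation}
Indeed, by \eqref{symbol} it suffices to estimate directly where $|r'|<1/|k|$, and to integrate by parts once elsewhere.

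In particular the cosine transform of $g$ is $O(k^{-1-\theta})$. The spectral theorem then gives
\[
\|\HH\Gamma(a\rho)(t)\|^2\le C\int_0^\infty k^{2-2\theta}\Big|\int_0^te^{it'k^2}a(t')\,dt'\Big|^2dk\le C[a]_\sigma^2 ,
\]
where we changed variable to $k^2$ and used $1/2-\theta=2\sigma$ and (T1).

By \eqref{parts}, $v=-\Gamma(\dot a\rho)$. So $\tilde v=z\tilde a\,(\HH-z)^{-1}\rho=\tilde a\,y(r)/r$, where
\[
y(r)=\frac{ik}2\int_\RE e^{ik|r-r'|}g(r')\,dr'=-g(r)+\frac12\int_\RE\operatorname{sgn}(r-r')\,e^{ik|r-r'|}g'(r')\,dr' .
\]
Differentiate the first expression and apply \eqref{osc} to both. This gives $|y'|\le C|k|^{1-\theta}$ and $|y+g|\le C|k|^{-\theta}$. Since $\tilde h=y(0)\tilde a$, we get $|k|^{1/2}|\tilde h|\le C|k|^b|\tilde a|$. Moreover $r\tilde\varphi=(y-\chi y(0))\tilde a$ and
\[
|y(r)-\chi(r)y(0)|\le C\min\{r|k|^{1-\theta},r^\theta\}.
\]
Splitting the integral at $r=1/|k|$, we obtain
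\[
\|r^{-1-b}\tilde\varphi\|_{L^2(B)}^2\le C|k|^{1+2b-2\theta}|\tilde a|^2=C|k|^{4b}|\tilde a|^2 .
\]
Therefore $|k|^{-b}\|r^{-1-b}\tilde\varphi\|_{L^2(B)}\le C|k|^b|\tilde a|$, as required.
\end{proof}

\begin{cor}\label{strong}
Let $u_0\in\DD$ and $f\in C(\bar I;L^2)$. Assume that $f(\cdot,x)\in H^1(I)$ for a.e.\ $x$ and that $\|\partial_tf\|_\NN<\infty$. Let $a\in H^1(I)$ with $[\dot a]_\sigma<\infty$. Then
\[
u=Uu_0-i\Gamma f-\Gamma(\dot a\cdot\rho)
\]
belongs to $C(\bar I;\DD)$. The function $\psi=u+a\cdot\rho$ belongs to $C^1(\bar I;L^2)$ and solves $i\partial_t\psi=\HH u+f$. Moreover
\[
\|\partial_t\psi\|_{C(\bar I;L^2)}+\|\partial_tu\|_\X\le C\big(\|\HH u_0+f(0)\|+\|\partial_tf\|_\NN+[\dot a]_\sigma\big).
\]
\end{cor}
\begin{proof}
Extend $f$ and $a$ by constants outside $I$, and convolve them in time with a mollifier supported in $(1/n,2/n)$. The smooth functions $f_n$, $a_n$ so obtained equal $f(0)$, $a(0)$ near $t=0$. They converge in the norms of the statement. The corresponding $u_n$ lies in $C(\bar I;\DD)\cap C^1(\bar I;L^2)$, and by \eqref{parts}
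\[
\partial_t\psi_n=-iU(\HH u_0+f(0))-i\Gamma\partial_tf_n+i\HH\Gamma(\dot a_n\cdot\rho).
\]
Proposition \ref{lin} gives the estimate for $u_n$. It also shows that $\partial_t\psi_n$ is Cauchy in $C(\bar I;L^2)$ and that $\partial_tu_n$ is Cauchy in $\X$. Hence $\HH u_n=i\partial_t\psi_n-f_n$ converges in $C(\bar I;L^2)$, and we can pass to the limit.
\end{proof}

\section{Well Posedness}\label{s:wp}

We study the Cauchy problem
\begin{equation}\label{cauchy}
i\partial_t\psi=A(\psi),\qquad\psi(0)=\psi_0\in\MM .
\end{equation}
A \emph{strong solution} on $[0,T]$ is a function $\psi\in C([0,T];\MM)\cap C^1([0,T];L^2)$ for which \eqref{cauchy} holds in $L^2$. Negative times are reached through the symmetry $\psi(t)\mapsto\overline{\psi(-t)}$.

\begin{teo}[Local well posedness in $\MM$]\label{local}
Let $1<p<3$, $\mu=\pm1$, $\alpha\in\RE$ and $\psi_0\in\MM$.
\begin{itemize}
\item[1)] Problem \eqref{cauchy} has a strong solution $\psi=S(q)+\phi$ on an interval $[0,T]$, where $T>0$ depends only on an upper bound for $\|\psi_0\|_\MM$.
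\item[2)] This solution satisfies $\dot q\in H^{1/4}(0,T)$ and $\partial_t\phi\in L^2((0,T);L^2)$.
\item[3)] Strong solutions are unique, with no auxiliary condition. In particular there is a maximal one, defined on an interval $[0,T^*)$.
\item[4)] Let $\psi_0^n\to\psi_0$ in $\MM$ and $T'<T^*$. For large $n$ the solution $\psi^n$ exists on $[0,T']$, and $\psi^n\to\psi$ in $C([0,T'];\MM)\cap C^1([0,T'];L^2)$.
\item[5)] If $T^*<\infty$, then $\|\psi(t)\|_\MM\to\infty$ as $t\to T^*$.
\end{itemize}
\end{teo}

\begin{remark}
For $p<3/2$ these are the strong solutions of \cite{CFN}. For all $p<3$ they solve $i\partial_t\psi=-\Delta\psi+F(\psi)-4\pi q(t)\delta_0$ as distributions on the whole space.
\end{remark}

For $p\ge3$ no choice of boundary condition can help.

\begin{prop}\label{nogo}
Let $p\ge3$, and let $\psi$ be a distributional solution of \eqref{nls} in $I\times(B\setminus\{0\})$. Assume that $r\psi$ is bounded and that $r\psi(t,x)\to q(t)$ as $x\to0$, for a.e.\ $t$. Then $q=0$ a.e.
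\end{prop}
\begin{proof}
For $\zeta\in C_0^\infty(I)$, let $y(r)$ be the spherical mean of $\int\zeta(t)\,r\psi(t,x)\,dt$. This function is bounded. The equation and dominated convergence give
\[
y''=r^{1-p}\Big(\int\zeta F(q)\,dt+o(1)\Big)+O(1),\qquad r\to0 .
\]
Since $1-p\le-2$, two integrations show that $y$ is unbounded unless $\int\zeta F(q)\,dt=0$. As $\zeta$ is arbitrary, $q=0$ a.e.
\end{proof}

\subsection{Local existence and conditional uniqueness}
For $u=qG+\phi\in\DD$ and $\psi=u+R(q)$ we have $A(\psi)=\HH u+N(u)$, where
\[
N(u)=-\Delta R(q)+F(\psi)=\E(q)+q\Delta G+F(S(q)+\phi)-F(S(q)).
\]
At each $x\ne0$ this is a $C^1$ function of $(q,\phi(x))$. Its derivative in the direction $v=hG+\varphi$ is
\[
N'(u)v=Vh+W\varphi+F'(S(q))\varphi,
\]
with
\[
W=F'(S(q)+\phi)-F'(S(q)),\qquad V=\E'(q)+\Delta G+WS'(q).
\]
Suppose that $\|u\|_\DD\le M$. Then $|W|\le C|\phi|^{p-1}$ if $p\le2$, and $|W|\le C(|S|+|\phi|)^{p-2}|\phi|$ if $p>2$. Moreover $|S|+|S'|\le C_M1_B/r$. We use \eqref{morrey}, Proposition \ref{error} and the inequality $p-5/2<b$ to get
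\begin{equation}\label{VW}
|W|\le C_M(1+r^{-b}),\qquad|V|\le C_Mr^{\eta-3/2}1_B .
\end{equation}
Splitting at $r=\delta\le1$ and using \eqref{morrey}, we also have
\begin{equation}\label{hardy}
\|r^{1-p}\phi\|\le\delta^{1-p}\|\phi\|+C\delta^{\ve}\|\phi\|_{H^2},\qquad\phi\in H^2_0 .
\end{equation}
Integrating $N'$ along a segment and optimizing in $\delta$, we obtain
\begin{equation}\label{holder}
\|N(u_1)-N(u_2)\|\le C_M\big(|q_1-q_2|+\|\phi_1-\phi_2\|^{\ve/2}\big),\qquad\|u_j\|_\DD\le M .
\end{equation}

We call a path $u(t)=q(t)G+\phi(t)$ \emph{$M$-bounded} if
\[
\|u\|_{L^\infty(I;\DD)}+\|q\|_{C^{1/2}(\bar I)}\le M .
\]

\begin{prop}\label{nonlin}
Let $u$ be $M$-bounded and $v=hG+\varphi\in\X$. Then
\begin{equation}\label{key}
\|N'(u)v\|_\NN+[c'(q)h]_\sigma\le C_MT^\eta\|v\|_\X .
\end{equation}
If moreover $u_n$ are $M$-bounded, with $q_n\to q$ uniformly in $t$ and $\phi_n\to\phi$ uniformly in $(t,x)$, then
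\begin{equation}\label{keycont}
\|(N'(u_n)-N'(u))v\|_\NN+[(c'(q_n)-c'(q))h]_\sigma\to0 .
\end{equation}
\end{prop}
\begin{proof}
By (T2),
\begin{equation}\label{crude}
\|f\|_\NN\le T^{1/2}\|f\|_{L^2(I\times(\RE^3\setminus B))}+CT^\sigma\|r^bf\|_{L^2(I\times B)}.
\end{equation}
Together with \eqref{VW}, this bounds $Vh+W\varphi$.

Let $\nu=\min\{1,p-1\}/2$, and note that $\nu>\sigma$. The functions $c'(q(t))$ and $r^{p-1}F'(S(q(t)))=F'(rS(q(t)))$ are bounded in $C^\nu(\bar I)$, uniformly in $x$. By (T3) and (T2),
\[
[c'(q)h]_\sigma\le C_MT^{1/4-\sigma}[h]_{1/4}.
\]
The remaining term is supported in $B$. Since $p-1=4b$, (T3) gives
\[
\|F'(S(q))\varphi\|_\NN\le C_M\|r^{-3b}\varphi\|_{-\sigma,B}\le C_M\big(\delta^{1-2b}+\delta^{-3b}T^\sigma\big)\|v\|_\X .
\]
Here we used the weighted part of the norm of $\X$ for $r<\delta$, and the $L^2$ part with (T2) for $r>\delta$. The choice $\delta=T^{\sigma/(1+b)}$ proves \eqref{key}.

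For \eqref{keycont}, the terms with $V$ and $W$ converge by \eqref{VW}, \eqref{crude} and dominated convergence. The two H\"older multipliers converge uniformly and stay bounded in $C^\nu$. Hence they converge in $C^{\nu'}$ for $\sigma<\nu'<\nu$, uniformly in $x$, and (T3) applies.
\end{proof}

The $M$-bounded paths form a convex set. So, for two such paths with $u_1-u_2\in\X$, \eqref{key} gives
\begin{equation}\label{lip}
\|N(u_1)-N(u_2)\|_\NN+[c(q_1)-c(q_2)]_\sigma\le C_MT^\eta\|u_1-u_2\|_\X .
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}, parts 1) and 2)]
Let $u_0=q_0G+\phi_0$ correspond to $\psi_0$, and set
\[
\mathcal B=\big\{u\in L^\infty(I;\DD):\ \partial_tu\in\X,\ u(0)=u_0,\ \|u\|_{L^\infty(I;\DD)}+\|\partial_tu\|_\X\le M\big\}.
\]
Let $u\in\mathcal B$ and $\partial_tu=hG+\varphi$. We have $|\int_0^t\varphi(t',x)\,dt'|\le C[\varphi(\cdot,x)]_{-\sigma}$, so $r^{-1-b}\int_0^t\varphi\in L^2(B)$. The uniqueness of the decomposition then gives $\dot q=h$ and $\partial_t\phi=\varphi$. Hence $u$ is $CM$-bounded and belongs to $\X$. By weak compactness, $\mathcal B$ is complete for the metric of $\X$. Define
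\[
\Phi(u)=Uu_0-i\Gamma N(u)-\Gamma\big(\partial_tR(q)\big).
\]
By \eqref{holder}, $N(u)\in C(\bar I;L^2)$ and $\|N(u(t))-N(u_0)\|\le C_MT^\eta$. The chain rule gives $\partial_tN(u)=N'(u)\partial_tu$ for a.e.\ $x$. Corollary \ref{strong} and \eqref{key} show that $u^*=\Phi(u)$ lies in $C(\bar I;\DD)$ and that
\[
\|\partial_t(u^*+R(q))\|_{C(\bar I;L^2)}+\|\partial_tu^*\|_\X\le C\|A(\psi_0)\|+C_MT^\eta .
\]
Since $\HH u^*=i\partial_t(u^*+R(q))-N(u)$, it follows that
\[
\|u^*\|_{L^\infty(I;\DD)}+\|\partial_tu^*\|_\X\le C_0+C_MT^\eta,
\]
where $C_0\ge\|u_0\|_\DD$ depends only on a bound for $\|u_0\|_\DD$. With $M=C_0+1$ and $T$ small, $\mathcal B$ is nonempty and $\Phi$ maps it into itself.

For $u_1,u_2\in\mathcal B$, the vector $a=c(q_1)-c(q_2)$ vanishes at $t=0$. By \eqref{parts},
\[
\Phi(u_1)-\Phi(u_2)=-i\Gamma\big(N(u_1)-N(u_2)\big)+i\HH\Gamma(a\cdot\rho)-a\cdot\rho .
\]
By Proposition \ref{lin} and \eqref{lip}, $\Phi$ is a contraction for small $T$. Let $u$ be its unique fixed point in $\mathcal B$. By Corollary \ref{strong}, $\psi=u+R(q)$ is a strong solution. Part 2) follows from $\partial_tu\in\X$.
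\end{proof}

\subsection{Unconditional uniqueness}
\begin{proof}[Proof of Theorem \ref{local}, part 3)]
Let $\psi$ be any strong solution on a compact interval. By \eqref{symbol}, for small $r$ we have
\[
|S(q(t))-S(q(t'))|\ge\frac{|q(t)-q(t')|}{2r}.
\]
Take the $L^2$ norm over $\{r<\delta\}$. Using \eqref{morrey} and $\psi\in C^1([0,T];L^2)$, we get
\[
\delta^{1/2}|q(t)-q(t')|\le C\big(|t-t'|+\delta^2\big).
\]
The choice $\delta=|t-t'|^{1/2}$ gives $q\in C^{3/4}$. Thus $u$ is $M$-bounded for some $M$, and $u\in\X$.

The equation reads $i\partial_t\psi=\HH(\psi-c(q)\cdot\rho)+N(u)$. Duhamel's formula in $\DD^*$ gives
\[
\psi=U\psi_0-i\Gamma N(u)+i\HH\Gamma(c(q)\cdot\rho).
\]
Apply Proposition \ref{lin} and \eqref{lip} to the difference of two strong solutions. For $T$ small, depending on $M$, we obtain
\begin{equation}\label{diff}
\|\psi_1-\psi_2\|_{C(\bar I;L^2)}+\|u_1-u_2\|_\X\le C\|\psi_1(0)-\psi_2(0)\|.
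\end{equation}
Uniqueness follows by iteration.
\end{proof}

\subsection{Continuous dependence on initial data}
\begin{proof}[Proof of Theorem \ref{local}, part 4)]
The norm $\|\psi(t)\|_\MM$ is bounded on $[0,T']$. So it suffices to work on an interval $I$ whose length depends only on this bound, and then to iterate. On $I$, the paths $u^n$ and $u$ obey the bounds that define $\mathcal B$, with a common $M$.

By \eqref{diff}, $u^n\to u$ in $\X$. Interpolating with these bounds, we find that $q^n\to q$ uniformly, and that $\phi^n\to\phi$ in $C(\bar I;L^2)$ and uniformly. Now write
\[
\partial_t\big(N(u^n)-N(u)\big)=N'(u^n)\,\partial_t(u^n-u)+\big(N'(u^n)-N'(u)\big)\partial_tu,
\]
and split $\partial_t(c(q^n)-c(q))$ in the same way. Corollary \ref{strong} and Proposition \ref{nonlin} give
\begin{multline*}
\|\partial_t(\psi^n-\psi)\|_{C(\bar I;L^2)}+\|\partial_t(u^n-u)\|_\X\\
\le C\|A(\psi^n_0)-A(\psi_0)\|+C_MT^\eta\|\partial_t(u^n-u)\|_\X+o(1).
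\end{multline*}
The first term on the right tends to zero by \eqref{holder}, and the second is absorbed for small $T$. Finally,
\[
\HH(u^n-u)=i\partial_t(\psi^n-\psi)-\big(N(u^n)-N(u)\big)
\]
tends to zero in $C(\bar I;L^2)$, again by \eqref{holder}.
\end{proof}

\subsection{Blow-up alternative}
\begin{proof}[Proof of Theorem \ref{local}, part 5)]
Suppose that $T^*<\infty$ and that $\|\psi(t_n)\|_\MM$ is bounded along a sequence $t_n\to T^*$. By part 1), the solution with datum $\psi(t_n)$ exists for a time independent of $n$. By part 3), it extends $\psi$ beyond $T^*$ for large $n$, which is a contradiction.
\end{proof}

\section{Conservation laws and global well posedness}\label{s:global}

\subsection{Mass and energy conservation}
Let $\FF(z)=\mu|z|^{p+1}/(p+1)$. For $\psi=S+\phi\in\MM$, with $S=S(q)$, we define the renormalized energy
\begin{multline*}
E(\psi)=\frac12\|\nabla\phi\|^2+(\E(q),\phi)+\int\Big(\FF(S+\phi)-\FF(S)-\Re\overline{F(S)}\phi\Big)dx\\
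+\int_0^{|q|}\big(\E(\la),\partial_\la S(\la)\big)\,d\la .
\end{multline*}
The integral in $x$ converges, since its integrand is bounded by $C(1+r^{1-p})|\phi|^2$.

\begin{teo}\label{cons}
For $1<p<3$, strong solutions conserve $\|\psi\|$ and $E(\psi)$.
\end{teo}
\begin{proof}
Since $S$ is a constant multiple of a real function,
\[
\Im\lan\psi,A(\psi)\ran=-\Im\big(\lan S,\Delta\phi\ran+\lan\phi,\Delta S\ran+\lan\phi,\Delta\phi\ran\big).
\]
This vanishes by \eqref{green}, so the mass is conserved.

Consider now any path with $q\in H^1(I)$ and $\phi\in C(\bar I;H^2_0)\cap H^1(I;L^2)$. The functions $S(q)$ and $\E(q)$ are $q/|q|$ times real functions depending only on $|q|$ and $x$. So the time derivative of the last term of $E$ is $(\E,\dot S)$. The derivative of the other three terms is
\[
(A(\psi),\dot\phi)+(\dot\E,\phi)+\big(F(\psi)-F(S)-F'(S)\phi,\dot S\big),
\]
and all the integrals converge absolutely by \eqref{morrey}. We have $\dot\E=-\Delta\dot S+F'(S)\dot S$, and $F'(S)$ is symmetric. Hence \eqref{green} gives $(\dot\E,\phi)=(-\Delta\phi+F'(S)\phi,\dot S)$. Adding up,
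\begin{equation}\label{chain}
\frac d{dt}E(\psi)=(A(\psi),\partial_t\psi).
\end{equation}
By Theorem \ref{local}, parts 2) and 3), this applies locally in time to every strong solution. The right hand side is then $(i\partial_t\psi,\partial_t\psi)=0$.
\end{proof}

\subsection{The energy space}
In this subsection $p<5/2$. The form domain of $\HH$ is $\QQ=\{qG+\varphi:\ q\in\CO,\ \varphi\in H^1\}$, and its quadratic form is
\[
K(\psi)=\int r^{-2}|\nabla(r\psi)|^2dx .
\]
The norm $\|\psi\|_\QQ=(K(\psi)+\|\psi\|^2)^{1/2}$ is equivalent to $|q|+\|\varphi\|_{H^1}$. The trace inequality on the half-line gives
\begin{equation}\label{trace}
|q|^2\le C\|\psi\|K(\psi)^{1/2}.
\end{equation}
Since $\ve>1/2$, \eqref{symbol} implies $\rho_j\in H^1$. Hence $\MM$ is continuously and densely contained in $\QQ$.

Let $\ell(r)=r^{2-p}/(2-p)$ for $p\ne2$, and $\ell(r)=\log r$ for $p=2$. Define the finite part
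\begin{align*}
P(\psi)&=\lim_{\delta\to0}\Big(\int_{r>\delta}|\psi|^{p+1}dx+4\pi|q|^{p+1}\ell(\delta)\Big)\\
&=\int\big(|\psi|^{p+1}-|qG|^{p+1}\big)dx+P(G)|q|^{p+1}.
\end{align*}
By the inequalities of Hardy and Sobolev, $P$ is bounded on bounded subsets of $\QQ$. For $p<2$ it equals $\int|\psi|^{p+1}$. Set
\[
\VV(\psi)=2\pi\beta|q|^2+\frac\mu{p+1}P(\psi).
\]
The derivative of $\VV$ at $\psi$ in the direction $\zeta=hG+\varphi$ is $\Re\lan\zeta,\GG(\psi)\ran$, where
\[
\lan\zeta,\GG(\psi)\ran=\int\bar\varphi F(\psi)\,dx+\bar h\Big(\int G\big(F(\psi)-F(qG)\big)dx+P(G)F(q)+4\pi\beta q\Big).
\]
Fix $s$ with $\max\{1/2,p-3/2\}<s<1$. Let $\Y\supset\QQ$ be the space of functions $hG+\varphi$ with finite norm
\[
|h|+\|\varphi\|_{L^2\cap L^{8/3}}+\|r^{-s}\varphi\|_{L^2(B)}.
\]

\begin{prop}\label{form}
If $\|\psi_1\|_\QQ,\|\psi_2\|_\QQ\le M$, then
\begin{equation}\label{Glip}
\|\GG(\psi_1)-\GG(\psi_2)\|_{\Y^*}\le C_M\|\psi_1-\psi_2\|_\Y .
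\end{equation}
For $\psi\in\MM$ one has $A(\psi)=\HH\psi+\GG(\psi)$ in $\QQ^*$, and $E(\psi)=\frac12K(\psi)+\VV(\psi)$.
\end{prop}
\begin{proof}
Let $\psi=qG+\varphi_0$ with $\|\psi\|_\QQ\le M$, and let $\zeta_j=h_jG+\varphi_j$ lie in the unit ball of $\Y$. The derivative of $\lan\zeta_1,\GG(\psi)\ran$ in the direction $\zeta_2$ is bounded by
\[
C_M+\int|F'(\psi)|\big(|\varphi_1\varphi_2|+G|\varphi_1|+G|\varphi_2|\big)+\int G^2|F'(\psi)-F'(qG)| .
\]
We have
\[
|F'(\psi)|\le C_M\big(r^{1-p}1_B+|\varphi_0|^{p-1}\big),\quad|F'(\psi)-F'(qG)|\le C_M\big(r^{2-p}|\varphi_0|+|\varphi_0|^{p-1}\big).
\]
The terms containing powers of $r$ are bounded because $p-1\le2s$ and $r^{s-p}\in L^2(B)$. The others are bounded because $|\varphi_0|^{p-1}\le1+|\varphi_0|^{3/2}\in L^\infty+L^4$, while $G,\varphi_1,\varphi_2\in L^2\cap L^{8/3}$. This proves \eqref{Glip}.

The identity for $A(\psi)$ is clear when tested on $C_0^\infty(\RE^3\setminus\{0\})$, which is dense in $H^1$. It remains to test it on $G$. By \eqref{formal}, $qZ'(\delta)=\beta q+F(q)\ell(\delta)+o(1)$. Hence
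\begin{align*}
\lan G,A(\psi)\ran-\lan\HH G,\psi\ran&=\lan G,N(u)\ran+\lan\Delta G,R(q)\ran\\
&=\lim_{\delta\to0}\int_{r>\delta}\big(GF(\psi)-G\Delta R+R\Delta G\big)dx\\
&=\lim_{\delta\to0}\Big(\int_{r>\delta}GF(\psi)\,dx+4\pi qZ'(\delta)\Big)=\lan G,\GG(\psi)\ran .
\end{align*}
By this identity and \eqref{chain}, the functionals $E$ and $\frac12K+\VV$ have the same derivative along the path $\la\mapsto S(\la q)+\la\phi$. Both vanish at $\la=0$, so they coincide.
\end{proof}

A \emph{weak solution} is a function $\psi\in L^\infty((0,T);\QQ)$ such that $i\partial_t\psi=\HH\psi+\GG(\psi)$ in $\QQ^*$. Strong solutions are weak solutions. For $p<2$ this is the usual equation $i\partial_t\psi=\HH_\alpha\psi+F(\psi)$.

\begin{prop}\label{stab}
Two weak solutions bounded by $M$ in $\QQ$ satisfy
\[
\|\psi_1(t)-\psi_2(t)\|\le Ce^{C_Mt}\|\psi_1(0)-\psi_2(0)\|.
\]
If a maximal strong solution is bounded in $\QQ$, then $T^*=\infty$.
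\end{prop}
\begin{proof}
We first claim that
\[
\|Uw_0\|_{L^{2/s}(I;\Y)}\le C\|w_0\|.
\]
Note that $2<2/s<4$. For the charge and the weighted norm, use Proposition \ref{hom}, the embeddings $H^{1/4}\subset L^4$ and $H^{(1-s)/2}\subset L^{2/s}$ in time, and Minkowski's inequality. For the $L^{8/3}$ norm we use the free Strichartz estimates \cite{Caz}. The nonradial part of $Uw_0$ lies in $L^{16/3}_tL^{8/3}_x$. The radial part $w$ satisfies $\|w\|_{L^{8/3}}\le C(\|w\|+\|rw\|_{L^\infty})$, and $rw\in L^4_tL^\infty_r$ by the one dimensional estimate. This proves the claim.

By duality, $f\mapsto U\int_IU(-t')f(t')\,dt'$ is bounded from $L^{2/(2-s)}(I;\Y^*)$ to $L^{2/s}(I;\Y)$. Since $2/(2-s)<2/s$, the Christ--Kiselev lemma \cite{CK} gives the same bound for $\Gamma$. By duality, $\Gamma$ also maps this space into $L^\infty(I;L^2)$. Therefore, by \eqref{Glip}, $w=\psi_1-\psi_2$ satisfies
\[
\|w\|_{L^\infty(I;L^2)}+\|w\|_{L^{2/s}(I;\Y)}\le C\|w(0)\|+C_MT^{1-s}\|w\|_{L^{2/s}(I;\Y)} .
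\]
The first assertion follows by taking $T$ small and iterating.

Now let $\psi$ be a maximal strong solution, bounded in $\QQ$, with $T^*<\infty$. Apply the estimate to $\psi$ and $\psi(\cdot+\tau)$, divide by $\tau$ and let $\tau\to0$. This shows that $\|A(\psi(t))\|=\|\partial_t\psi(t)\|$ is bounded on $[0,T^*)$. Also $|q|$ and $\|\phi\|_{H^1}$ are bounded. Since $2p\le6$,
\[
\|\Delta\phi\|\le\|A(\psi)\|+\|\E(q)\|+\|F(\psi)-F(S(q))\|\le C+C\|r^{1-p}\phi\| .
\]
By \eqref{hardy} with $\delta$ small, $\|\phi\|_{H^2}$ is bounded. This contradicts part 5) of Theorem \ref{local}.
\end{proof}

\begin{teo}[Local well posedness in $\QQ$]\label{weak}
Let $1<p<5/2$ and $\psi_0\in\QQ$. There is a unique weak solution with datum $\psi_0$ on an interval $[0,T]$, where $T$ depends only on a bound for $\|\psi_0\|_\QQ$. It belongs to $C([0,T];\QQ)$, and it depends continuously on $\psi_0$ in this space. It conserves $\|\psi\|$ and $E=\frac12K+\VV$.
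\end{teo}
\begin{proof}
We use the classical energy argument (see \cite[Ch.~3]{Caz} and \cite{OSY}). Uniqueness is contained in Proposition \ref{stab}. By \eqref{trace}, Hardy's inequality and interpolation, $\|w\|_\Y\le C_M\|w\|^\eta$ whenever $\|w\|_\QQ\le2M$. So, by \eqref{Glip}, $\VV$ is H\"older continuous for the $L^2$ norm on balls of $\QQ$.

A solution bounded by $M$ in $\QQ$ is Lipschitz in time with values in $\QQ^*$, hence $C^{1/2}$ with values in $L^2$. For a strong solution, Theorem \ref{cons} then gives
\[
\|\psi(t)\|_\QQ^2\le\|\psi(0)\|_\QQ^2+C_Mt^\eta
\]
as long as $\|\psi\|_\QQ\le M$. By a continuity argument and Proposition \ref{stab}, strong solutions with $\|\psi(0)\|_\QQ\le M-1$ exist and are bounded by $M$ on a common interval $[0,T]$.

Approximate $\psi_0$ in $\QQ$ by elements of $\MM$. The corresponding solutions converge in $C([0,T];L^2)$, and hence in $C([0,T];\Y)$. The limit is a weak solution. It conserves the mass, and $E(\psi(t))\le E(\psi_0)$ by the weak lower semicontinuity of $K$. Time reversal and uniqueness turn this inequality into an equality. Thus $K(\psi(t))$ is continuous. Since $\psi$ is weakly continuous in $\QQ$, it is strongly continuous.

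In the same way, if the data converge in $\QQ$, then the solutions converge in $L^2$ and their values of $K$ converge, uniformly in $t$. This gives convergence in $C([0,T];\QQ)$.
\end{proof}

\subsection{Energy bound and global existence}
Let $\kappa=3(p-1)/2$ and $\psi_\la(x)=\la^{3/2}\psi(\la x)$. For $p<5/2$ the definitions give
\begin{equation}\label{scal}
q_\la=\la^{1/2}q,\qquad K(\psi_\la)=\la^2K(\psi),\qquad P(\psi_\la)=\la^\kappa P(\psi)\quad(p\ne2).
\end{equation}
For $p=2$ the last identity is replaced by $P(\psi_\la)=\la^\kappa(P(\psi)-4\pi|q|^3\log\la)$.

\begin{teo}[Global existence]\label{global}
Let $1<p<7/3$, $\mu=\pm1$ and $\alpha\in\RE$. Then all solutions with data in $\MM$ or in $\QQ$ are global, and they are bounded in $\QQ$.
\end{teo}
\begin{proof}
Fix the mass and suppose that $K=K(\psi)\ge1$. For $\la=K^{-1/2}$ the function $\psi_\la$ is bounded in $\QQ$, so $P(\psi_\la)$ is bounded. By \eqref{scal} and \eqref{trace},
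\[
|\VV(\psi)|\le CK^{\kappa/2}(1+\log K)+CK^{1/2}.
\]
Since $\kappa<2$, the conservation laws bound $K(\psi(t))$. We conclude by Proposition \ref{stab} and Theorem \ref{weak}.
\end{proof}

\subsection{Blow-up}
\begin{teo}\label{blow}
There are compactly supported data $\psi_0\in\MM$ with $T^*<\infty$ in each of the following cases:
\begin{itemize}
\item[1)] $\mu=-1$ and $7/3\le p<3$;
\item[2)] $\mu=+1$, and either $7/3<p<5/2$, or $p=7/3$ and $\alpha\ge0$.
\end{itemize}
\end{teo}
\begin{proof}
Case 1) reduces to a classical result. Take an odd $\psi_0\in C_0^\infty(\RE^3)$ with negative energy. The symmetry $\psi(x)\mapsto-\psi(-x)$ preserves \eqref{cauchy} and changes the sign of $q$. By uniqueness $q\equiv0$, so $\psi$ is an $H^2$ solution of the standard focusing NLS equation. By Glassey's theorem \cite{Gl} it is not global.

For case 2) we adapt Glassey's virial argument. Let $0\le\omega\in C_0^\infty(\RE^3)$ be equal to $r^2/2$ on $B$. For $L\ge4$ set
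\[
\omega_L=L^2\omega(x/L),\qquad\Lambda_L=\nabla\omega_L\cdot\nabla+\tfrac12\Delta\omega_L,\qquad\mathcal I_L(t)=\int\omega_L|\psi(t)|^2dx .
\]
The operator $\Lambda_L$ is bounded from $\QQ$ to $L^2$ and antisymmetric. By \eqref{symbol} it maps $\MM$ into $\QQ$. Proposition \ref{form} gives
\[
\mathcal I_L'=2(A(\psi),i\omega_L\psi)=\frac d{d\la}K(e^{i\la\omega_L}\psi)\Big|_{\la=0}=2\Im\lan\psi,\Lambda_L\psi\ran .
\]
Taking difference quotients and using the antisymmetry, we get $\mathcal I_L''=4(A(\psi),\Lambda_L\psi)$.

If $\psi\in\MM$ is supported in $\{r<L\}$, then $\Lambda_L\psi$ is the derivative in $\QQ$ of $\psi_\la$ at $\la=1$. By Proposition \ref{form} and \eqref{scal}, in this case $(A(\psi),\Lambda_L\psi)$ equals
\[
\Theta(\psi):=K(\psi)+2\pi\beta|q|^2+\frac{\kappa\mu}{p+1}P(\psi).
\]
For a general $\psi\in\MM$ we compare with $\psi^1=\chi(r/4)\psi$, which coincides with $\psi$ for $r\le2$. The usual integration by parts gives
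\[
(A(\psi),\Lambda_L\psi)-(A(\psi^1),\Lambda_L\psi^1)=\int_{r>1}\big(d_L(\psi)-d_L(\psi^1)\big)dx,
\]
where
\[
d_L(\psi)=\sum_{j,l}\partial_j\partial_l\omega_L\,\Re\big(\partial_j\bar\psi\,\partial_l\psi\big)-\tfrac14\Delta^2\omega_L|\psi|^2+\tfrac{p-1}2\Delta\omega_L\,\FF(\psi).
\]
As $L\to\infty$, the right hand side tends to $\Theta(\psi)-\Theta(\psi^1)$, and it stays bounded on bounded subsets of $\QQ$. Hence $(A(\psi),\Lambda_L\psi)\to\Theta(\psi)$, boundedly.

For a compactly supported datum, $\mathcal I_L(0)$ and $\mathcal I_L'(0)$ do not depend on $L$ when $L$ is large. Since $\mathcal I_L\ge0$, we obtain constants $C_1$, $C_2$ such that
\begin{equation}\label{virial}
0\le C_1+C_2t+4\int_0^t(t-t')\,\Theta(\psi(t'))\,dt',\qquad t<T^* .
\end{equation}
Under the hypotheses of case 2), \eqref{trace} gives
\[
\Theta=\kappa E-\Big(\frac\kappa2-1\Big)K-2\pi\beta(\kappa-1)|q|^2\le\kappa E+C_3\|\psi\|^2 .
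\]
The right hand side is conserved. If it is negative, \eqref{virial} forces $T^*<\infty$.

It remains to find such a datum. Since $0\le\chi\le1$ and $p>2$,
\[
P(G)\le4\pi\ell(1)=-\frac{4\pi}{p-2}<0 .
\]
As $P$ is homogeneous of degree $p+1>2$, it follows that $\kappa E(\la G)+C_3\|\la G\|^2<0$ for large $\la$. Fix such a $\la$, and approximate $\la G$ in $\QQ$ by functions $S(\la)+\phi$ with $\phi\in C_0^\infty(\RE^3\setminus\{0\})$. By continuity, one of these is the required $\psi_0$.
\end{proof}

\end{document}
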